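\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Double flag varieties of complexity $0$ and $1$]{Classification of double flag varieties of complexity $0$ and $1$ by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity of a double flag variety is shown to be the maximum of an explicit root count over Levi subsystems. This gives a short proof of Ponomareva's classification of double flag varieties of complexity $0$ and $1$ for all simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive complex algebraic group with a Borel subgroup $B$ and a maximal torus $T\subseteq B$.

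\begin{definition}
The complexity $c(X)=c_G(X)$ of an irreducible $B$-variety $X$ is the least codimension of a $B$-orbit in $X$.
\end{definition}

We are concerned with the double flag varieties $G/P\times G/Q$, where $P$ and $Q$ are parabolic subgroups. For maximal $P$ and $Q$, the cases of complexity $0$ were found by Littelmann \cite{Lit}, and all complexities were computed by Panyushev \cite{Pan}. For arbitrary $P$ and $Q$, complexity $0$ was settled by Magyar, Weyman and Zelevinsky \cite{MWZ1,MWZ2} in types $A$ and $C$, and by Stembridge \cite{St} in general. The full list for complexity at most $1$ is due to Ponomareva \cite{Pon}, who applied it to the decomposition of tensor products. Her proof passes to a linear action by a theorem of Panyushev. It then examines normal forms of block matrices for several dozen arrangements of blocks, and runs a recursive algorithm on $28$ pairs in the exceptional groups.

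Here we derive the whole list from one formula (Theorem~\ref{formula}). The complexity of $X$ is obviously at least $\dim X-\dim B$. We apply this estimate to the fixed point sets of all subtori of $T$ and show that the best of the resulting bounds is exact. Upper and lower bounds thus both become counts of roots, and no orbit, invariant or normal form has to be computed. None of the classifications mentioned above is used.

The formula has several antecedents. Its term for the trivial subtorus is the estimate of \cite[Lemma 3]{Pon}. The closest result is the criterion of \cite{MWZ1}, based on the work of Kac \cite{Kac}, which decides whether $GL_n$ has finitely many orbits on a product of flag varieties by evaluating the Tits form on all summands of a dimension vector. In type $A$ our count is $1$ minus that form, and the three basic pairs of Section~\ref{secA} already appear in \cite{MWZ1}. Passing to the fixed points of a generic stabilizer is an idea of Luna and Richardson \cite{LR}. Root subsystems and fixed points of subtori are used as patterns for Schubert varieties in \cite{BP,BB}.

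Complexity is additive over the simple factors of $G$, and it vanishes if $P=G$ or $Q=G$. We therefore state the classification for simple $G$ and proper $P$ and $Q$.

For $SL_n$, let $\lambda=(\lambda_1\ge\dots\ge\lambda_s)$ and $\mu=(\mu_1\ge\dots\ge\mu_t)$ be the sizes of the diagonal blocks of $P$ and $Q$, sorted by size. For $SO_n$ and $Sp_n$ put $l=\lfloor n/2\rfloor$. A parabolic subgroup is then the stabilizer of an isotropic flag and has blocks of sizes $(a_1,\dots,a_k,n_0,a_k,\dots,a_1)$, where $n_0\ge0$. Its \emph{type} is the unordered list $[a_1,\dots,a_k]$.

Two conventions apply to $SO_{2l}$. First, a central block of size $2$ amounts to two blocks of size $1$, so we identify $[a_1,\dots,a_k]$ with $[a_1,\dots,a_k,1]$ when $\sum a_i=l-1$. Second, maximal isotropic subspaces form two families. This matters only for the pair $[4],[2,2]$ in $SO_8$, where a prime indicates that the two flags end in different families and its absence that they end in the same family. In all other entries both choices are allowed.

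\begin{theorem}[\cite{Pon}]\label{classical}
For $G=SL_n$, $SO_n$ or $Sp_n$, the variety $G/P\times G/Q$ has complexity $0$ or $1$ if and only if the pair $P,Q$, taken in one of the two orders, appears in the corresponding column of Table~\ref{tA}, \ref{tB} or~\ref{tD}.
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{|c|l|l|}
\hline
$s,t$ & complexity $0$ & complexity $1$\\ \hline\hline
$2,2$ & always & \\ \hline
$2,3$ & $\lambda_2\le2$ & $\lambda_2=3$ and $\mu_3\ge2$\\
 & $\mu_3=1$ & $\lambda_2\ge3$ and $\mu_2=\mu_3=2$\\ \hline
$2,4$ & $\lambda_2=1$ & $\lambda_2=2$\\
 & & $\lambda_2\ge2$ and $\mu_2=1$\\ \hline
$2,\ge5$ & $\lambda_2=1$ & \\ \hline
$3,3$ & & $\lambda_2=1$ or $\mu_2=1$\\ \hline
\end{tabular}
\smallskip
\caption{$SL_n$}\label{tA}
\end{table}

\begin{table}[!ht]
\begin{tabular}{|l|l|}
\hline
complexity $0$ & complexity $1$\\ \hline\hline
$[1],[a]$ & $[1],[a_1,a_2]$\\
$[l],[l]$ & $[l],[2]$ \quad $(l\ge3)$\\
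 & $[2],[1,1]$ \quad $(l=2)$\\ \hline
\end{tabular}
\smallskip
\caption{$SO_{2l+1}$ and $Sp_{2l}$}\label{tB}
\end{table}

\begin{table}[!ht]
\begin{tabular}{|l|l|}
\hline
complexity $0$ & complexity $1$\\ \hline\hline
$[1],[a]$ & $[1],[a_1,a_2]$ \quad $(a_1+a_2<l)$\\
$[1],[a_1,a_2]$ \quad $(a_1+a_2=l)$ & $[1],[a_1,a_2,a_3]$ \quad $(a_1+a_2+a_3=l)$\\
$[l],[a]$ \quad $(a\le3$ or $a\ge l-1)$ & $[2],[2]$ \quad $(l=3)$\\
$[l],[1,1]$ & $[4],[2,2]$ and $[4],[2,1]$ \quad $(l=4)$\\
$[4],[2,2]'$ \quad $(l=4)$ & $[5],[3,2]$ \quad $(l=5)$\\
 & $[6],[4]$ \quad $(l=6)$\\ \hline
\end{tabular}
\smallskip
\caption{$SO_{2l}$}\label{tD}
\end{table}

Writing out all orderings of the blocks turns these tables into those of \cite{Pon}.

In the exceptional groups we label a parabolic subgroup by the set of simple roots that do not belong to its Levi factor. The numbering is that of \cite{OV}: in $E_l$ the roots $\alpha_1,\dots,\alpha_{l-1}$ form a chain, and $\alpha_l$ is joined to $\alpha_{l-3}$.

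\begin{theorem}[\cite{Pon}]\label{exceptional}
1) For $G_2$, $F_4$ and $E_8$ the complexity is always at least $2$.

2) For $E_6$ the complexity is at most $1$ exactly when one subgroup is $\{\alpha_1\}$ or $\{\alpha_5\}$ and the other is one of
\begin{align*}
&\{\alpha_1\},\ \{\alpha_2\},\ \{\alpha_4\},\ \{\alpha_5\},\ \{\alpha_6\},\ \{\alpha_1,\alpha_5\} &&(\text{complexity }0),\\
&\{\alpha_1,\alpha_2\},\ \{\alpha_1,\alpha_6\},\ \{\alpha_4,\alpha_5\},\ \{\alpha_5,\alpha_6\} &&(\text{complexity }1).
\end{align*}

3) For $E_7$ the complexity is at most $1$ exactly when one subgroup is $\{\alpha_1\}$ and the other is $\{\alpha_1\}$, $\{\alpha_6\}$, $\{\alpha_7\}$ (complexity $0$) or $\{\alpha_2\}$ (complexity $1$).
\end{theorem}

Section~\ref{general} establishes the formula. Theorem~\ref{classical} is deduced from it in Section~\ref{secclass}, and Theorem~\ref{exceptional} in Section~\ref{secexc}.

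\section{A formula for the complexity of double flag varieties}\label{general}

We rely on two general theorems, valid for every normal irreducible $G$-variety $X$.

\begin{theorem}[Vinberg \cite{Vin}; see also \cite{Kn2}, {\cite[\S5]{Tim}}]\label{vinberg}
Every irreducible closed $B$-stable subvariety $X'\subseteq X$ satisfies $c(X')\le c(X)$.
\end{theorem}

\begin{theorem}[local structure theorem \cite{BLV,Kn1}; see {\cite[\S4]{Tim}}]\label{lst}
There are a parabolic subgroup $UL\supseteq B$, with unipotent radical $U$ and Levi factor $L\supseteq T$, and a locally closed $L$-stable subvariety $Z\subseteq X$, such that $[L,L]$ acts trivially on $Z$ and the action map $U\times Z\to X$ is an open embedding.
\end{theorem}

Let $\Phi$ be the root system of $G$, placed in a Euclidean space which it need not span, and let $W$ be the Weyl group. For a vector $x$, let $P_x\supseteq T$ be the parabolic subgroup whose roots are the $\alpha$ with $(\alpha,x)\ge0$. Every parabolic subgroup is conjugate to some $P_x$. For a subsystem $\Psi\subseteq\Phi$ put
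\[
\Psi_x=\{\alpha\in\Psi\mid(\alpha,x)=0\},\qquad N(\Psi)=|\Psi|/2 .
\]
The sets $\Phi_x$, which include $\Phi$ and $\varnothing$, are the \emph{Levi subsystems}. They are the root systems of the centralizers of subtori of $T$. Define
\[
\delta_\Psi(x,y)=N(\Psi)-\rk\Psi-N(\Psi_x)-N(\Psi_y).
\]
This number is additive over the irreducible components of $\Psi$. It is at most $0$ if $x$ or $y$ is orthogonal to $\Psi$.

From now on $X=G/P_x\times G/P_y$. We have $\dim X=2N(\Phi)-N(\Phi_x)-N(\Phi_y)$. The group $B$ acts through its quotient by the centre of $G$, which has dimension $N(\Phi)+\rk\Phi$. Hence
\begin{equation}\label{naive}
c(X)\ge\delta_\Phi(x,y),
\end{equation}
with equality if this quotient has a finite stabilizer at some point.

\begin{lemma}\label{fixed}
Let $S\subseteq T$ be a subtorus and $H$ its centralizer in $G$. The irreducible components of $X^S$ are the double flag varieties
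\[
Y_{u,v}=HuP_x/P_x\times HvP_y/P_y\simeq H/(H\cap P_{ux})\times H/(H\cap P_{vy}),\qquad u,v\in W.
\]
Each component $Y$ satisfies $c_H(Y)=c(\overline{BY})$.
\end{lemma}

\begin{proof}
Recall that $H$ is connected and reductive, with Borel subgroup $B\cap H$. Let $R$ be $G$ or $B$, let $O$ be a homogeneous $R$-variety, and let $z\in O^S$. The surjection $\operatorname{Lie}R\to T_zO$ is $S$-equivariant, so it maps $(\operatorname{Lie}R)^S=\operatorname{Lie}(R\cap H)$ onto $(T_zO)^S\supseteq T_z(O^S)$. Thus every $(R\cap H)$-orbit in $O^S$ is open. It follows that these orbits are finite in number and closed.

Take $R=G$ and $O=G/P_x$. By Borel's fixed point theorem, each $H$-orbit in $O^S$ contains a $T$-fixed point, that is, a point $uP_x$ with $u\in W$. This proves the first assertion.

By Rosenlicht's theorem, there are a dense open $B$-stable subset $\Omega\subseteq\overline{BY}$ and a surjective morphism $\Omega\to C$ whose fibres are the $B$-orbits. Then $\dim C=c(\overline{BY})$. The set $B(\Omega\cap Y)=\Omega\cap BY$ is dense in $\Omega$, so $\Omega\cap Y\to C$ is dominant. The fibres of this map are finite unions of $(B\cap H)$-orbits, by the first paragraph with $R=B$. Therefore $\dim C=c_H(Y)$.
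\end{proof}

\begin{theorem}\label{formula}
The complexity of $G/P_x\times G/P_y$ equals
\[
c_\Phi(x,y):=\max_{\Psi,u,v}\ \delta_\Psi(ux,vy),
\]
where $\Psi$ runs over the Levi subsystems of $\Phi$ and $u,v$ run over $W$.
\end{theorem}

\begin{proof}
Given $\Psi$, choose a subtorus whose centralizer $H$ has root system $\Psi$. Theorem~\ref{vinberg}, Lemma~\ref{fixed} and inequality \eqref{naive} for $H$ give
\[
c(X)\ge c(\overline{BY_{u,v}})=c_H(Y_{u,v})\ge\delta_\Psi(ux,vy).
\]

We show by induction on $|\Phi|$ that equality occurs for some $\Psi,u,v$. After dividing by the centre, we may assume $G$ semisimple. Take $U,L,Z$ as in Theorem~\ref{lst}; note that $Z$ is irreducible. Let $S$ be the identity component of the kernel of the action of $T$ on $Z$.

Suppose $S$ is trivial. Then $T\cap[L,L]$ is finite, so $L=T$ and $B=UT$. The generic stabilizer of a torus on an irreducible variety is the kernel of the action. Hence a general point of $Z$ has a finite stabilizer in $T$, and so also in $B$. Thus $c(X)=\delta_\Phi(x,y)$.

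Suppose $S$ is nontrivial. Then its centralizer $H$ has fewer roots than $G$. Some component $Y$ of $X^S$ contains $Z$, and $BY\supseteq UZ$ is dense in $X$. Lemma~\ref{fixed} gives $c(X)=c_H(Y)$. Now apply the induction hypothesis to $Y$, noting that a Levi subsystem of a Levi subsystem of $\Phi$ is a Levi subsystem of $\Phi$.
\end{proof}

Since $\Psi_{ux}=\Psi\cap u\Phi_x$, the following properties can be read off the formula. That the complexity depends only on the Levi factors goes back to \cite{Pan}.

\begin{corollary}\label{cor}
(a) The number $c_\Phi(x,y)$ depends only on the $W$-conjugacy classes of $\Phi_x$ and $\Phi_y$. It is the same for $\Phi$ and for the dual root system.

(b) For every Levi subsystem $\Psi$ we have $\delta_\Psi(ux,vy)\le c_\Psi(ux,vy)\le c_\Phi(x,y)$.

(c) If $\Phi_{y'}\subseteq\Phi_y$, then $c_\Phi(x,y')\le c_\Phi(x,y)+N(\Phi_y)-N(\Phi_{y'})$.
\end{corollary}

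\section{Case of classical groups}\label{secclass}

We use the standard coordinates for the classical root systems and abbreviate $c_\Phi(x,y)$ to $c$.

\subsection{Group $\mathbf{SL_n}$}\label{secA}

The partitions $\lambda$ and $\mu$ record the multiplicities of the coordinates of $x,y\in\mathbb R^n$. We assume $2\le s\le t$ and regard missing parts as zero. The components of a Levi subsystem are the systems $\{e_i-e_j\}$ on disjoint sets of coordinates. Suppose such a set has $n'$ elements, and $ux$ and $vy$ have multiplicities $\lambda'$ and $\mu'$ on it. Then the component contributes
\begin{equation}\label{dA}
\delta(\lambda',\mu')=\binom{n'-1}{2}-\sum_i\binom{\lambda_i'}{2}-\sum_i\binom{\mu_i'}{2}.
\end{equation}
The pairs $\lambda',\mu'$ that occur are exactly the pairs of partitions of the same number whose Young diagrams are contained in those of $\lambda$ and $\mu$.

\smallskip
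\emph{Lower bounds.} Suppose $\lambda,\mu$ is not listed under complexity $0$ in Table~\ref{tA}. Then it falls in one of the rows below, and it contains the pair in the middle column if one is shown. If it is not listed under complexity $1$ either, it contains the pair in the last column.
\[
\begin{array}{|c|c|c|}
\hline
s,t & \delta=1 & \delta\ge2\\ \hline
2,3 & (3,3),\ (2,2,2) & (4,4),\ (3,3,2)\\
2,4 & (2,2),\ (1^4) & (3,3),\ (2,2,1,1)\\
3,3 & (1^3),\ (1^3) & (2,2,1),\ (2,2,1)\\
2,\ge5 & & (3,2),\ (1^5)\\
\ge3,\ge4 & & (2,1,1),\ (1^4)\ \text{ or }\ (1^4),\ (1^4)\\ \hline
\end{array}
\]
The values of $\delta$ come from \eqref{dA}. This gives all the required lower bounds.

\smallskip
\emph{Upper bounds.} Among the triples $\Psi,u,v$ attaining the maximum, choose one with $\rk\Psi$ minimal. Consider a component of $\Psi$, with data $n',\lambda',\mu'$. Permute the coordinates of $vy$ within the component so that some position carries a most frequent value of both vectors. By \eqref{dA}, removing this position from the component changes $\delta$ by $\lambda_1'+\mu_1'-n'$. The choice of $\Psi$ therefore implies
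\begin{equation}\label{reduced}
\lambda_1'+\mu_1'\le n'-1 .
\end{equation}
If $\lambda=(n-1,1)$, then $\lambda_1'\ge n'-1$. If $s=2$, $t\le3$ and $\mu_3\le1$, then $\lambda_1'\ge n'/2$ and $\mu_1'\ge(n'-1)/2$. Both contradict \eqref{reduced}, so in these cases $\Psi=\varnothing$ and $c=0$.

In the other entries of Table~\ref{tA}, $(s,t)$ is $(2,3)$, $(2,4)$ or $(3,3)$. Put $m=6$, $4$ or $3$ respectively, so that $1/s+1/t+1/m=1$. All these entries satisfy
\begin{equation}\label{room}
n-\lambda_1\le m/t+1\quad\text{or}\quad n-\mu_1\le m/s+1 .
\end{equation}
Since $\lambda_1'\ge n'/s$ and $\mu_1'\ge n'/t$, inequality \eqref{reduced} yields
\[
n'\ge m,\qquad n'-\lambda_1'\ge n'/t+1,\qquad n'-\mu_1'\ge n'/s+1 .
\]
The sum of $n'-\lambda_1'$ over all components is at most $n-\lambda_1$, and likewise for $\mu$. By \eqref{room}, there is at most one component, and it has $n'=m$. Then \eqref{reduced} forces $\lambda_1'=m/s$ and $\mu_1'=m/t$, so $\lambda',\mu'$ is the pair in the middle column above. Hence $c\le1$. Finally, if $(s,t)=(2,3)$ and $\lambda_2=2$, then $n-\lambda_1<m/t+1$, so there is no component and $c=0$. This establishes Table~\ref{tA}.

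\subsection{Groups $\mathbf{SO_{2l+1}}$ and $\mathbf{Sp_{2l}}$}

By Corollary~\ref{cor}(a), it suffices to treat $B_l$. We begin with remarks that apply to $D_l$ as well.

The type $[a_1,\dots,a_k]$ of $P_x$, which we also call the type of $x\in\mathbb R^l$, lists the multiplicities of the nonzero numbers among the $|x_i|$. A Levi subsystem $\Phi_z$ splits according to the values $|z_i|$ into summands on disjoint sets of coordinates. A nonzero value gives a \emph{linear summand} $\{\epsilon_ie_i-\epsilon_je_j\}$, where $\epsilon_i$ is the sign of $z_i$. Its contribution is \eqref{dA}, computed from the multiplicities of the signed coordinates. The value zero, if taken $m$ times, gives the \emph{tail} $B_m$ ($m\ge1$) or $D_m$ ($m\ge2$).

As $W$ contains all permutations, we may fill the tail by selecting any $m$ coordinates of $x$ and, independently, any $m$ coordinates of $y$. If the selection from $x$ has type $[a_1,a_2,\dots]$ and $j$ zeros, the tail contributes
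\begin{align}
B_m:\quad \delta&=m^2-m-N_x-N_y, & N_x&=\textstyle\sum\binom{a_i}2+j^2,\label{dB}\\
D_m:\quad \delta&=m^2-2m-N_x-N_y, & N_x&=\textstyle\sum\binom{a_i}2+j(j-1),\label{dD}
\end{align}
with $N_y$ defined in the same way.

\begin{lemma}\label{linear}
Every linear summand has $\delta\le0$ if $x$ has type $[1]$. The same holds if $x$ has type $[l]$ and $y$ has type $[1,1]$, or type $[a]$ with $a\le3$ or $a\ge l-1$.
\end{lemma}

\begin{proof}
In the first case $\lambda_1'\ge n'-1$. In the others, $\lambda'$ has at most two parts, $\mu'$ has at most three, and $\mu_3'\le1$. Apply Table~\ref{tA}.
\end{proof}

Now let $\Phi=B_l$.

\smallskip
\emph{1. The type of $x$ is $[1]$.} Let $y$ have type $[a_1,\dots,a_k]$. On any tail $N_x\ge(m-1)^2$ and $N_y\ge m-k$, so $\delta\le k-1$. Equality holds for $m=k$ if we include the nonzero coordinate of $x$ and select one coordinate of $y$ with each nonzero absolute value. By Lemma~\ref{linear}, $c=k-1$.

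\smallskip
\emph{2. Neither type is $[1]$, and $l=2$.} Proper Levi subsystems have $\delta\le0$. For the pairs $[2],[2]$ and $[2],[1,1]$ and $[1,1],[1,1]$, formula \eqref{dB} thus gives $c=0$, $1$ and $2$ respectively.

\smallskip
\emph{3. Neither type is $[1]$, and $l\ge3$.} We can select three coordinates of $x$ so that $N_x=3$ if the type is $[l]$, $N_x=2$ if it is $[a]$ with $2\le a<l$, and $N_x\le1$ otherwise. The same holds for $y$. Then $\delta=6-N_x-N_y\ge2$, unless the pair is $[l],[a]$ up to order.

For this pair, a tail on which $y$ has $b$ nonzero coordinates and $j$ zeros contributes
\[
\delta=j(2b-j-1)/2 .
\]
If $3\le a<l$, the choice $(b,j)=(3,1)$ gives $c\ge2$. In the two remaining cases Lemma~\ref{linear} applies. If $a=l$, then $j=0$ and $c=0$. If $a=2$, then $\delta\le j(3-j)/2\le1$, with equality at $(b,j)=(2,1)$, so $c=1$. This establishes Table~\ref{tB}.

\subsection{Group $\mathbf{SO_{2l}}$}

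For $D_2=2A_1$ we always have $c=0$. Under $D_3\simeq A_3$ the types $[3]$, $[1]$, $[2]$, $[1,1]$ become the partitions $(3,1)$, $(2,2)$, $(2,1,1)$, $(1^4)$, and Table~\ref{tD} becomes Table~\ref{tA}. So let $l\ge4$.

\smallskip
\emph{1. The type of $x$ is $[1]$.} Let $h$ be the number of distinct values $|y_i|$, zero included. On any tail $N_x\ge(m-1)(m-2)$ and $N_y\ge m-h$, so $\delta\le h-2$. If $h\ge2$, equality is attained with $m=h$, as for $B_l$. By Lemma~\ref{linear}, $c=\max(h-2,0)$.

\smallskip
\emph{2. Neither type is $[1]$ or $[l]$.} From each vector select four coordinates, at least two of them nonzero and not all of the same absolute value. Then $N_x,N_y\le3$, and $c\ge8-3-3=2$.

\smallskip
\emph{3. The type of $x$ is $[l]$, and $l=4$.} A symmetry of the diagram $D_4$ interchanges the class of $\Phi_x$ with $[1]$. It also interchanges $[2,2]$ with $[1,1]$, and it fixes all other classes of Levi subsystems, including $[2,2]'$. By Case 1, $c=2$ if $y$ has type $[1,1,1]$, $c=1$ for $[2,2]$ and $[2,1]$, and $c=0$ otherwise.

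\smallskip
\emph{4. The type of $x$ is $[l]$, and $l\ge5$.} A tail contributes $\delta=m(m-3)/2-N_y$. If the selection from $y$ has type $[1,1]$, this equals $(m-3)(4-m)/2\le0$. If it consists of $b$ coordinates of equal nonzero absolute value and $j$ zeros, then
\begin{equation}\label{bj}
\delta=(j-1)(2b-j-2)/2-1,
\end{equation}
which is at most $0$ when $b\le3$ or $j\le1$. Hence $c=0$ for all types of $y$ named in Lemma~\ref{linear}. The other types fall into three groups.
\begin{itemize}
\item Type $[a]$ with $4\le a\le l-2$. For $l=6$, take $(b,j)=(4,2)$ in \eqref{bj} to get $\delta=1$. For $l\ge7$, take $(5,2)$ or $(4,3)$ to get $\delta=2$.
\item Type $[a_1,a_2]$ with $a_1+a_2=l$ and $a_1,a_2\ge2$. For $l=5$, the whole system gives $\delta=5-4=1$. For $l\ge6$, select $[4,2]$ or $[3,3]$ with $m=6$ to get $\delta\ge9-7=2$.
\item Types with at least three nonzero coordinates and $h\ge3$. Select five coordinates with the same two properties. Then $N_y\le3$ and $\delta\ge5-3=2$.
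\end{itemize}

It remains to prove $c\le1$ for $[5],[3,2]$ and $[6],[4]$. On every linear summand $\lambda'$ has at most two parts. So a summand on at most three coordinates has $\delta\le0$: by Table~\ref{tA} if it is linear, and because $m(m-3)\le0$ if it is the tail. Since $l\le6$, at most one summand is positive, and it suffices to bound each summand by $1$.

For $[5],[3,2]$, a linear summand has $\lambda_2'\le2$ and at most four parts in $\mu'$. For $[6],[4]$, it has $\lambda_2'\le3$ and at most three parts in $\mu'$. In both cases Table~\ref{tA} gives $\delta\le1$. A tail for $[5],[3,2]$ has $\delta=1$ if $m=5$, and $\delta\le2-2=0$ if $m=4$. A tail for $[6],[4]$ has $\delta\le1$ by \eqref{bj}, since $b\le4$ and $j\le2$. This establishes Table~\ref{tD} and completes the proof of Theorem~\ref{classical}.

\section{Case of exceptional groups}\label{secexc}

Every Levi subsystem is conjugate to one given by a subdiagram of the Dynkin diagram. Table~\ref{levi} lists the largest proper ones, with $N$ in parentheses.

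\begin{table}[!ht]
\begin{tabular}{|c|c|l|c|}
\hline
$\Phi$ & $N(\Phi)-\rk\Phi$ & largest proper Levi subsystems & others\\ \hline\hline
$G_2$ & $4$ & $A_1\,(1)$ & $0$\\
$F_4$ & $20$ & $B_3\,(9)$, $C_3\,(9)$ & $\le4$\\
$E_6$ & $30$ & $D_5\,(20)$, $A_5\,(15)$, $D_4\,(12)$, $A_4{+}A_1\,(11)$, $A_4\,(10)$ & $\le7$\\
$E_7$ & $56$ & $E_6\,(36)$, $D_6\,(30)$, $A_6\,(21)$, $D_5{+}A_1\,(21)$, $D_5\,(20)$ & $\le16$\\
$E_8$ & $112$ & $E_7\,(63)$ & $\le42$\\ \hline
\end{tabular}
\smallskip
\caption{numbers of positive roots}\label{levi}
\end{table}

\subsection{$\mathbf{G_2}$, $\mathbf{F_4}$, $\mathbf{E_8}$}

Table~\ref{levi} gives $\delta_\Phi(x,y)\ge2$ except, up to order, in two situations:
\begin{enumerate}
\item[(i)] $\Phi_x$ and $\Phi_y$ both have type $A_5\subset E_6$, $D_6\subset E_7$ or $E_7\subset E_8$;
\item[(ii)] $\Phi_x$ has type $D_5\subset E_6$ or $E_6\subset E_7$, and $\Phi_y$ has one of the five types listed in the same row.
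\end{enumerate}
In (i), both subsystems are conjugate to the set of roots orthogonal to the highest root. All roots are conjugate, so we may take $x=y$ to be a root of a Levi subsystem $\Psi$ of type $D_4$. Then $\Psi_x$ has type $3A_1$, and $c\ge12-4-3-3=2$. This proves part 1) of Theorem~\ref{exceptional} and leaves only (ii).

\subsection{$\mathbf{E_6}$, $\mathbf{E_7}$}

Normalize the roots by $|\alpha|^2=2$, and let $\omega_i$ be the fundamental weights. We use the following standard data \cite{OV}. The coefficients of the highest root are $1,2,3,2,1,2$ for $E_6$ and $1,2,3,4,3,2,2$ for $E_7$. In $E_6$ we have $|\omega_1|^2=4/3$. In $E_7$ the weights $\omega_1,\omega_6,\omega_7$ have squared lengths $3/2$, $2$, $7/2$.

Say that $y$ has \emph{level at most $k$} if $(\alpha,y)$ is an integer of absolute value at most $k$ for every root $\alpha$. The nonzero dominant vectors of level at most $1$ are $\omega_1,\omega_5$ in $E_6$ and $\omega_1$ in $E_7$. Apart from their doubles, the further dominant vectors of level at most $2$ are
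\begin{align*}
E_6:&\quad \omega_6\ (A_5),\qquad \omega_1+\omega_5\ (D_4),\qquad \omega_2,\ \omega_4\ (A_4+A_1);\\
E_7:&\quad \omega_6\ (D_6),\qquad \omega_7\ (A_6),\qquad \omega_2\ (D_5+A_1),
\end{align*}
where the type of $\Phi_y$ is shown in parentheses.

\begin{lemma}\label{norm}
Let $\Phi$ be $E_6$ or $E_7$. Let $x$ have level at most $1$ and $|x|^2\le3/2$, and let $y$ have level at most $2$. Then $c\le1$. Moreover, $c=0$ unless $|x|^2=3/2$ and $|y|^2\ge4$.
\end{lemma}

\begin{proof}
Let $\Psi$ be an irreducible Levi subsystem with $\delta=\delta_\Psi(ux,vy)>0$. Let $x',y'$ be the orthogonal projections of $ux,vy$ to its span. They are nonzero, they have levels at most $1$ and $2$ with respect to $\Psi$, and $|x'|^2\le3/2$. We claim that
\[
\delta=1,\qquad |x'|^2=3/2,\qquad |y'|^2=4 .
\]
This suffices: the components of a Levi subsystem are mutually orthogonal, so at most one of them can have $|x'|^2=3/2$.

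If $\Psi$ is $E_6$ or $E_7$, the lists above give $\delta\le30-20-11<0$ or $\delta\le56-36-21<0$. So this case does not occur.

Let $\Psi$ have type $A$. The coordinates of $x'$ take two values differing by $1$, and those of $y'$ take at most three values. By Table~\ref{tA}, their multiplicities satisfy $\lambda_2\ge3$ and $\mu_3\ge2$. The inequality $|x'|^2=\lambda_1\lambda_2/(\lambda_1+\lambda_2)\le3/2$ then forces $\lambda=(3,3)$. Hence $y'=(1,1,0,0,-1,-1)$ up to order, and the claim holds.

Let $\Psi=D_m$ with $m\ge4$. Up to order and signs, $x'$ is $(1,0,\dots,0)$ or $(\frac12,\dots,\frac12)$, and $y'$ is one of
\[
(2,0,\dots,0),\quad (1,\dots,1,0,\dots,0),\quad (\tfrac12,\dots,\tfrac12),\quad (\tfrac32,\tfrac12,\dots,\tfrac12),
\]
where the second vector may have no zeros. Each of these has a type $[a]$, since $[m-1,1]=[m-1]$. By Table~\ref{tD}, $x'$ has type $[m]$ and $4\le a\le m-2$. The inequality $|x'|^2=m/4\le3/2$ forces $m=6$ and $a=4$, and the claim holds again.
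\end{proof}

In types $A_5$, $D_5$ and $E_6$, the longest element of the Weyl group acts as minus the nontrivial symmetry of the diagram. Applying this to subdiagrams, we see that in $E_6$ the two subdiagrams $D_5$ give conjugate subsystems, as do the four subdiagrams $A_4$. The same is true of the two subdiagrams $D_5$ in $E_7$. In particular, we may take $x=\omega_1$ in (ii).

\smallskip
\emph{The system $E_6$.} Since $|x|^2=4/3$, Lemma~\ref{norm} gives $c=0$ when $\Phi_y$ has type $D_5$, $A_5$, $D_4$ or $A_4+A_1$. For type $A_4$ we may take $y=\omega_1+\omega_2$. Comparing with $\omega_2$ in Corollary~\ref{cor}(c) gives $c\le11-10=1$. On the subsystem $D_5$ obtained by deleting $\alpha_5$, the vectors $x$ and $y$ have types $[1]$ and $[1,1]$. So $c\ge1$ by Table~\ref{tD} and Corollary~\ref{cor}(b). This proves part 2).

\smallskip
\emph{The system $E_7$.} Lemma~\ref{norm} gives $c=0$ when $\Phi_y$ has type $E_6$, $D_6$ or $A_6$, and $c\le1$ for $D_5+A_1$. It remains to show that $c\ge1$ for $D_5+A_1$ and $c\ge2$ for $D_5$. Realize $E_7$ in $\mathbb R^7$ as the set of vectors
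\[
\pm e_i\pm e_j\ \ (i<j\le6),\qquad \pm\sqrt2\,e_7,\qquad \tfrac12(\pm e_1\pm\dots\pm e_6)\pm\tfrac1{\sqrt2}\,e_7,
\]
with an odd number of minus signs inside the parentheses. The roots of the first kind form a Levi subsystem $\Psi=D_6$. Put $z_r=(1,1,1,1,r,r,0)$. Counting the roots of the three kinds separately, we find
\[
N(\Phi_{z_1})=15+1+20,\qquad N(\Phi_{z_0})=8+1+12,\qquad N(\Phi_{z_{1/2}})=7+1+12 .
\]
By Table~\ref{levi} and the inclusion $\Phi_{z_{1/2}}\subset\Phi_{z_0}$, these subsystems have types $E_6$, $D_5+A_1$ and $D_5$ respectively. Finally,
\[
\delta_\Psi(z_1,z_0)=24-15-8=1,\qquad \delta_\Psi(z_1,z_{1/2})=24-15-7=2 .
\]
This proves part 3) and completes the proof of Theorem~\ref{exceptional}.

\end{document}
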